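\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[british]{babel}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\sloppy
\title{The Exact Limit of Hidden-Variable Models for Bosonic Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hidden variables reproduce all interference experiments on a bosonic state with $m$ settings per observer if and only if that state is the output of a loss channel of transmissivity $1/m$, which fixes the loss threshold of every pure or mixed source.
\end{abstract}
\maketitle

Tichy and Andersen answered the claim of stronger-than-quantum contextuality in bosonic bunching \cite{kurzynski} with a classical model \cite{tichy}. One random number per particle fixes in advance what happens when any two of three bosons meet at a beam splitter. That model covers one input state and one apparatus with three settings. Here we decide, for \emph{every} input state and \emph{every} number $m$ of settings, whether predetermined outcomes exist for all interferometers. They exist precisely when the state could have arisen from another one by the loss of a fraction $1-1/m$ of its particles.

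Let $\rho$ be any state of $d<\infty$ bosonic modes. In a \emph{test}, $\rho$ and auxiliary modes in vacuum or coherent states traverse a fixed passive interferometer, whose outputs are divided among finitely many stations. Each station chooses one of at most $m$ measurements, which are arbitrary POVMs with finitely many outcomes. No run is discarded. A \emph{model} is a joint probability distribution for the outcomes of all settings of all stations that has the quantum probabilities as marginals. This is traditional noncontextuality for contexts made of one setting per station, and it is equivalent to Bell locality \cite{fine}. The experiment of Refs.~\cite{kurzynski,tichy} is a test with one station and $m=3$. We call $\rho$ \emph{$m$-local} if all its tests have a model. With $\Lambda_\eta$ the loss channel of transmissivity $\eta$ on every mode, the generalised efficiency of Berry and Lvovsky \cite{berry} is
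\begin{equation}
E(\rho)=\inf\{\eta\in(0,1]:\rho=\Lambda_\eta(\sigma)\text{ for a state }\sigma\}.
\end{equation}

\emph{Theorem 1.} For every state $\rho$ and every $m\ge2$, the following are equivalent:
(i) $\rho$ is $m$-local;
(ii) $\rho=\Lambda_{1/m}(\sigma)$ for a state $\sigma$;
(iii) $E(\rho)\le1/m$.
If they fail, there is a test without a model in which one station makes a fixed yes/no measurement and all others use only a displacement and an on/off detector.

\emph{Theorem 2.} Let $\rho$ have one mode or a bounded particle number, and let $E(\rho)>1/m$. Then a test without a model can be built from beam splitters, phase shifters, displacements and particle counters. If $\rho$ also commutes with the total particle number $\hat N$, finitely many independent copies of $\rho$ admit such a test with no displacements and no auxiliary light.

Independent bosons have long been known to violate Bell inequalities \cite{yurke}, and Brod and Galv\~ao recently approached the maximal quantum CHSH value in this way without postselection \cite{brod}. Bosonic scattering also displays other forms of contextuality \cite{asadian,hossain}. The closest classification is that of Blasiak and Markiewicz \cite{blasiak}: one copy of a \emph{pure} state of \emph{fixed} particle number has a local model in all passive experiments without auxiliary light exactly when it can be reduced to one mode. For general states, optical nonclassicality is known to yield entanglement at a beam splitter \cite{asboth}, while Arvind and Mukunda left open whether passive optics always turns it into a Bell violation \cite{arvind}. Many stations and settings improve the robustness of GHZ and spin-squeezed states \cite{pal,wagner}, but even for one shared excitation the upper and lower bounds on the tolerable loss in Ref.~\cite{divianszky} do not meet. The step from (ii) to (i) is the known extension argument \cite{terhal,massar}. Our contribution is its converse for all states: whenever that simple construction is unavailable, some test has no model at all.

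We first fix notation. Let $D(\xi)=e^{\xi\cdot a^\dagger-\bar\xi\cdot a}$ for $\xi\in\mathbb C^d$, let $|\alpha)=e^{\alpha\cdot a^\dagger}|0\rangle$ be the unnormalised coherent state, and put
\begin{equation}
\chi_\rho(\xi)=e^{|\xi|^2/2}\Tr\rho D(\xi),\qquad
e_\xi(w)=e^{\xi\cdot\bar w-\bar\xi\cdot w}.
\end{equation}
The function $\chi_\rho$ is continuous and determines $\rho$, and loss acts as $\chi_{\Lambda_\eta(\rho)}(\xi)=\chi_\rho(\sqrt\eta\,\xi)$. A function $F$ is positive definite if all finite matrices $[F(\xi_l-\xi_k)]$ are positive semidefinite, a property that survives pointwise limits. By Bochner's theorem, a continuous $F$ is positive definite exactly when it is the transform $\int e_\xi(w)\,\mu(dw)$ of a finite positive measure. If $F$ is smooth, all moments of $\mu$ are finite. The quantum Bochner theorem \cite{holevo} states that a continuous $W$ with $W(0)=1$ equals $\Tr\sigma D(\cdot)$ for a state $\sigma$ exactly when
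\begin{equation}\label{qb}
\sum_{k,l}\bar\gamma_k\gamma_l\,\omega_{kl}\,W(\zeta_l-\zeta_k)\ge0
\end{equation}
for all finite families $\gamma_k\in\mathbb C$, $\zeta_k\in\mathbb C^d$. The phases are defined by $D(\zeta_k)^\dagger D(\zeta_l)=\omega_{kl}D(\zeta_l-\zeta_k)$. Statement (ii) thus says that Eq.~\eqref{qb} holds for
\begin{equation}\label{W}
W(\zeta)=\chi_\rho(\sqrt m\,\zeta)\,e^{-|\zeta|^2/2}.
\end{equation}

Clearly (ii) implies (iii). Conversely, assume (iii). If $\rho$ is an output of $\Lambda_\eta$ with $\eta\le1/m$, then (ii) follows from $\Lambda_\eta=\Lambda_{1/m}\Lambda_{m\eta}$. Otherwise Eq.~\eqref{qb} holds for $\chi_\rho(\zeta/\sqrt\eta)e^{-|\zeta|^2/2}$ along a sequence $\eta\to1/m$, and it passes to the limit.

Statement (ii) supplies a model for every test. Coherent states are outputs of $\Lambda_{1/m}$, and uniform loss commutes with passive interferometers, so the stations share a state $\Lambda_{1/m}(\sigma')$. Imagine that every mode of $\sigma'$ is split into $m$ equal parts, and that each station performs its $j$th measurement on its $j$th parts, for all $j$ at once. This defines a joint distribution of all outcomes. Keeping one part per station and ignoring the others realises $\Lambda_{1/m}$, so the marginals are correct. Hence (ii) implies (i).

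The converse rests on \emph{click tests}. Each mode is split equally among $M$ stations, and each station applies one of $m$ displacements in front of an on/off detector, as in Ref.~\cite{banaszek}. A model may correlate the results of different settings at one station as it pleases. If the click probabilities have very different orders of magnitude, however, these correlations are too weak to affect the collective fluctuations. The shot noises of the $m$ settings must then be nearly independent, and averaging over them reveals the field with a noise that decreases as $1/m$.

\emph{Lemma.} If all $m$-setting click tests of a state $\tau$ have a model, then $\chi_\tau(\xi)e^{-|\xi|^2/m}$ is positive definite. In other words, the nonclassical depth \cite{lee} of $\tau$ is at most $1/m$.

To prove this, fix $0<\epsilon<1$. For $j=1,\dots,m$ let
\begin{equation}
r_j=\epsilon^j,\quad \theta_j=\frac{\pi j}{m},\quad
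\beta_j=e^{i\theta_j}\sqrt{\ln(1+r_j^2)} .
\end{equation}
Setting $j$ displaces by $-\beta_j$ and reports $-1/r_j$ for a click and $r_j$ otherwise. It measures $x_j=(r_j+r_j^{-1})|\beta_j\rangle\langle\beta_j|-r_j^{-1}$, which obeys
\begin{equation}\label{vac}
\begin{aligned}
\langle0|x_j|0\rangle&=0,&\langle1|x_j|0\rangle&=\beta_j/r_j,\\
\langle0|x_j^2|0\rangle&=1,&\langle0|\,|x_j|\,|0\rangle&\le2r_j .
\end{aligned}
\end{equation}
For each $M$ take a model. Let $X_{knj}$ be its value for setting $j$ at station $n$ of mode $k$. For $t=(t_{kj})\in\mathbb R^{dm}$ consider
\begin{equation}\label{B}
B(t)=\prod_{k=1}^d\prod_{n=1}^M\Big(1+\frac{i}{\sqrt M}\sum_jt_{kj}X_{knj}\Big).
\end{equation}
Such products are McLeish's device for proving central limit theorems \cite{mcleish}. Here they matter because each monomial in $B$ contains at most one setting per station. The model average $\langle B\rangle$ therefore equals the quantum expectation of $\bigotimes_{k,n}(1+iy_k/\sqrt M)$, where $y_k=\sum_jt_{kj}x_j$.

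On the quantum side, this operator has norm at most $\exp(\sum_k\|y_k\|^2/2)$ for all $M$. The splitting maps $|\alpha)$ to $|\alpha/\sqrt M)^{\otimes M}$. By Eq.~\eqref{vac}, the matrix element of the operator between the inputs $(\alpha'|$ and $|\alpha)$ is
\[
\prod_k\Big[1+\frac{\bar\alpha'_k\alpha_k+\zeta_k\bar\alpha_k'-\bar\zeta_k\alpha_k}{M}+O(M^{-3/2})\Big]^M,
\]
where $\zeta=\zeta(t)$ has the components $\zeta_k=i\sum_jt_{kj}\beta_j/r_j$. This tends to $(\alpha'|e^{|\zeta|^2/2}D(\zeta)|\alpha)$. Coherent states span a dense subspace and the norms are uniformly bounded, so the expectations converge in every state:
\begin{equation}\label{quantum}
\lim_{M\to\infty}\langle B(t)\rangle=\chi_\tau(\zeta(t)).
\end{equation}

On the side of the model, put $Y_{kj}=M^{-1/2}\sum_nX_{knj}$ and $C^k_{jl}=M^{-1}\sum_nX_{knj}X_{knl}$. Since $|X_{knj}|\le\epsilon^{-m}$, the expansion $\ln(1+iu)=iu+u^2/2+O(|u|^3)$ gives
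\begin{equation}\label{expand}
B(t)=\exp\Big[it\cdot Y+\tfrac12\sum_{k,j,l}t_{kj}C^k_{jl}t_{kl}+O(M^{-1/2})\Big],
\end{equation}
uniformly over all assignments at fixed $\epsilon$ and $t$. Any two stations both receive vacuum with probability at least $\Tr\tau(1-2/M)^{\hat N}$, which tends to one. For each $k$ and $j$, the fraction of stations that click is observable, so its mean tends to the vacuum click probability and its variance tends to zero. This fraction determines $C^k_{jj}$ and $M^{-1}\sum_n|X_{knj}|$, which therefore converge in probability to their vacuum values in Eq.~\eqref{vac}.

The off-diagonal entries of $C^k$ are not observable, but the separation of scales controls them. For $j<l$,
\[
|C^k_{jl}|\le\frac1{r_jM}\sum_n|X_{knl}|,
\]
and the right side converges in probability to a number not exceeding $2r_l/r_j\le2\epsilon$. With probability tending to one, all $|C^k_{jl}-\delta_{jl}|$ are thus at most $3\epsilon$. The remaining event is negligible, because $|B|$ is bounded independently of $M$. Equations \eqref{quantum} and \eqref{expand} yield
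\begin{multline}\label{clt}
\limsup_{M\to\infty}\big|\langle e^{it\cdot Y}\rangle-e^{-|t|^2/2}\chi_\tau(\zeta(t))\big|\\
\le e^{3m\epsilon|t|^2/2}-1 .
\end{multline}

The model does not depend on $t$, so $\langle e^{it\cdot Y}\rangle$ is a positive definite function of $t$. Let $M\to\infty$ and then $\epsilon\to0$, whereupon $\beta_j/r_j\to e^{i\theta_j}$. By Eq.~\eqref{clt}, $e^{-|t|^2/2}\chi_\tau(\zeta)$ with $\zeta_k=i\sum_jt_{kj}e^{i\theta_j}$ is positive definite in $t$. Now insert the real-linear map $t_{kj}=(2/m)\operatorname{Im}(\xi_ke^{-i\theta_j})$. Since $\sum_je^{2i\theta_j}=0$ for $m\ge2$, we get $\zeta=\xi$ and $|t|^2=2|\xi|^2/m$. This proves the Lemma.

The Lemma alone says only that the would-be state $\sigma$ has a nonnegative Husimi distribution. To obtain positivity of $\sigma$ itself, we apply it to heralded states. Assume (i). Send each mode of $\rho$ through a beam splitter of amplitude transmission $s\in(0,1)$. The transmitted modes enter a click test. The reflected ones go to a single station, which asks whether they are in a state $|\phi\rangle$ with bounded particle number. The answer ``yes'' acts as
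\begin{equation}\label{herald}
|\alpha)\mapsto\langle\phi|\sqrt{1-s^2}\,\alpha)\;|s\alpha).
\end{equation}
By the choice of $\phi$, this is a multiple of $f(a)s^{\hat N}$ for any desired polynomial $f\neq0$. The answer is one of the variables of a model for the whole test. Conditioning on it gives a model for the click test of the state proportional to $f(a)\rho_sf(a)^\dagger$, where $\rho_s=s^{\hat N}\rho s^{\hat N}/\Tr(\rho s^{2\hat N})$.

All moments of $\hat N$ are finite in $\rho_s$, so $\chi_s=\chi_{\rho_s}$ is smooth. Write $\partial=\partial/\partial\xi$, $\bar\partial=\partial/\partial\bar\xi$ and $G(\xi)=e^{-|\xi|^2/m}$, and let $\bar f$ have the conjugate coefficients of $f$. The Lemma shows that
\begin{equation}\label{Ff}
G\cdot f(-\bar\partial)\bar f(\partial)\chi_s
\end{equation}
is positive definite for every $f$. (If ``yes'' never occurs, the function vanishes.) It is the transform of a positive measure $\mu_f$ with finite moments. By polarisation there are complex measures $\mu_{uv}$ with finite moments, labelled by multi-indices, whose transforms are $G\cdot(-\bar\partial)^u\partial^v\chi_s$. For $f(z)=\sum_uc_uz^u$ one has $\mu_f=\sum_{uv}c_u\bar c_v\mu_{uv}$.

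The coefficients may be allowed to vary in phase space. Fix $f$, expand $f(z-w)=\sum_uc_u(w)z^u$, and define
\begin{equation}\label{nu}
\nu(dw)=\sum_{u,v}c_u(w)\overline{c_v(w)}\,\mu_{uv}(dw).
\end{equation}
This finite measure is positive. Indeed, cut a bounded Borel set into small cells and freeze the coefficients at one point $w_0$ of each cell. The cell then contributes its weight under $\mu_{f(\cdot-w_0)}$, which is nonnegative. The total error vanishes with the cell size, by uniform continuity.

In the transform of $\nu$, the factors $w$ and $\bar w$ become $-\bar\partial$ and $\partial$, acting on the product of $G$ and a derivative of $\chi_s$. Write Leibniz's rule as $\partial=\partial_G+\partial_\chi$. Then
\[
\sum_uc_u(-\bar\partial_G-\bar\partial_\chi)\,(-\bar\partial_\chi)^u=f(\bar\partial_G),
\]
and the conjugate sum equals $\bar f(-\partial_G)$. All derivatives of $\chi_s$ cancel. Using $G(\xi)=(m/\pi)^d\int e^{-m|z|^2}e_{-\xi}(z)\,d^{2d}z$, we find that the transform of $\nu$ is
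\[
\chi_s(\xi)\Big(\frac m\pi\Big)^d\int|f(z)|^2e^{-m|z|^2}e_{-\xi}(z)\,d^{2d}z .
\]
Put $\xi=\sqrt m\,\zeta$ and $|\psi\rangle=\bar f(a^\dagger/\sqrt m)|0\rangle$. The factor that multiplies $\chi_s$ is then the transform of the Husimi function of $\psi$, namely $e^{-|\zeta|^2/2}\langle\psi|D(-\zeta)|\psi\rangle$. As $s\to1$, $\chi_s\to\chi_\rho$ pointwise. With $W$ from Eq.~\eqref{W}, we conclude that
\begin{equation}\label{key}
W(\zeta)\,\langle\psi|D(-\zeta)|\psi\rangle\quad\text{is positive definite.}
\end{equation}
These vectors $\psi$ are dense, so Eq.~\eqref{key} holds for all $\psi$.

Given $\gamma_k$ and $\zeta_k$ as in Eq.~\eqref{qb}, take $|\psi_k\rangle=\bar\gamma_kD(\zeta_k)^\dagger|0\rangle$. By Eq.~\eqref{key} and polarisation, $W(\zeta)\langle\psi_l|D(-\zeta)|\psi_k\rangle$ is the transform of a finite complex measure $\nu_{kl}$, and $\sum_{kl}c_k\bar c_l\nu_{kl}$ is positive for all constants $c_k$. The argument given after Eq.~\eqref{nu} allows us to insert $c_k(w)=e_{-\zeta_k}(w)$. Integration over $w$ gives
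\[
\sum_{k,l}W(\zeta_l-\zeta_k)\langle\psi_l|D(\zeta_k-\zeta_l)|\psi_k\rangle\ge0 .
\]
Since $D(\zeta_k-\zeta_l)=\omega_{kl}D(\zeta_l)^\dagger D(\zeta_k)$, the matrix element equals $\bar\gamma_k\gamma_l\omega_{kl}$. This is Eq.~\eqref{qb}, and (ii) follows. Only click tests with one heralding station were used, so the proof of Theorem~1 is complete.

For Theorem~2, we first note that the herald needs no nonlinear element when $f$ is a product of affine factors. We then require $\langle\phi|y)\propto\prod_n[u_n(y)+\kappa_n]$ with linear forms $u_n$. After all factors are scaled down, a passive network maps the amplitudes $y$ to two outputs of amplitude $u_n(y)$ for each $n$, plus further outputs. Displace the first of each pair by $\kappa_n$ and demand one particle. Displace the second by $-\kappa_n$ and demand none. The pair contributes
\[
\langle1|D(\kappa_n)|u_n)\,\langle0|D(-\kappa_n)|u_n)=e^{-|\kappa_n|^2}(u_n+\kappa_n).
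\]
Demanding vacuum in the further outputs completes the herald. For $d=1$ every polynomial factorises, so models for these tests already imply (ii).

Next let $\rho$ contain at most $n_0$ particles in $d$ modes, and suppose that all click tests with such heralds have models. Now $\chi_s$ is a polynomial, so the $\mu_{uv}$ exist directly as Gaussians times polynomials. Translates of a product of affine factors are again such products. The derivation of Eq.~\eqref{key} therefore applies to each $\psi$ that belongs to such an $f$. The map $\Lambda_{1/m}$ is injective and preserves the finite-dimensional space of Hermitian operators on at most $n_0$ particles. Hence $\rho=\Lambda_{1/m}(\sigma)$ for a unit-trace $\sigma$ in that space, and $W=\Tr\sigma D(\cdot)$. A continuous, integrable, positive definite function has a nonnegative integral, so
\[
\langle\psi|\sigma|\psi\rangle=\pi^{-d}\!\int W(\zeta)\langle\psi|D(-\zeta)|\psi\rangle\,d^{2d}\zeta\ge0 .
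\]

The left side depends only on the terms of $f$ up to degree $n_0$, and these can match any polynomial $g$ with $g(0)=1$. To see this, start from $f=1$ and suppose that $f$ and $g$ agree below degree $k\ge1$. The part of $g-f$ of degree $k$ is a sum $\sum_n\ell_n^k$ of powers of complex linear forms, since such powers span the homogeneous polynomials. Then $f\prod_n(1+\ell_n^k)$ agrees with $g$ through degree $k$, and it still splits into affine factors. Thus $\langle\psi|\sigma|\psi\rangle\ge0$ for all vectors with a nonzero vacuum component. These are dense, so $\sigma\ge0$ and (ii) holds. This proves the first part of Theorem~2.

The displacements can be removed when $[\rho,\hat N]=0$. Take the test without a model that we have just obtained. The statistics that admit a model form a closed polytope, so a sufficiently small perturbation of the test has no model either. Mixing a mode with a coherent state of amplitude $\Gamma$, at reflection amplitude $\kappa/\Gamma$, realises $\Lambda_{1-|\kappa/\Gamma|^2}$ followed by $D(\kappa)$ \cite{paris}. For large finite $\Gamma$ we replace every displacement in this way, and we split all these reference beams off one coherent state. The apparatus now consists of passive elements and counters, which are insensitive to a common phase shift of all inputs. Since $\rho$ is invariant under such a shift, the phase of the coherent state is irrelevant. We may replace that state by its phase average, a Poisson mixture $\pi$ of number states.

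Further copies of $\rho$ herald an arbitrarily good approximation to $\pi$. As $E(\rho)>0$, some mode is not in the vacuum, and its reduced state is diagonal in the number basis. Heralding on vacuum behind a beam splitter gives it finite moments and a mean $\bar n>0$. Its characteristic function is then $\chi(\xi)=1-\bar n|\xi|^2+o(|\xi|^2)$. The symmetric output of a multiport fed with $L$ such modes has $\chi(\xi/\sqrt L)^L\to e^{-\bar n|\xi|^2}$. By the quantum central limit theorem it converges in trace norm to a thermal state \cite{cushen}.

Split this thermal state equally and count $K$ particles in one half. The other half is a phase-averaged mixture of coherent states, whose intensity $I$ has a density proportional to $I^Ke^{-(1+2/\bar n)I}$. Its mean grows linearly in $K$, and its relative variance is $1/(K+1)$. Attenuated to the mean of $\pi$, it tends to $\pi$. Choose first $K$ and then $L$ large, and regard the new counters as one more station with a single setting. A model for the whole experiment, conditioned on their success, would be a model for a small perturbation of the original test. No such model exists, which proves Theorem~2.

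Loss thresholds follow at once. A transmission $\eta$ common to all paths and detectors replaces $\rho$ by $\Lambda_\eta(\rho)$. Since loss channels compose and are injective, $E(\Lambda_\eta(\rho))=\eta E(\rho)$. Some test with $m$ settings therefore violates a Bell inequality if and only if
\begin{equation}\label{threshold}
m\,\eta\,E(\rho)>1 .
\end{equation}
Every pure state other than a coherent state has $E=1$ \cite{berry}. All of them, however weakly nonclassical, thus share the threshold $\eta=1/m$. Mixed sources are decided by inverting the loss channel. A Gaussian state with covariance matrix $V$, normalised to $V=\openone$ for the vacuum, is $m$-local exactly when $m(V-\openone)+\openone+i\Omega\ge0$, with $\Omega$ the symplectic form. A one-mode mixture of zero, one and two particles with weights $p_0,p_1,p_2$ is $m$-local exactly when
\[
p_1\ge2(m-1)p_2,\qquad p_0+(m-1)^2p_2\ge(m-1)p_1 .
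\]
Moreover, (ii) is stable under tensor products. Independent $m$-local sources can never be combined into an $m$-setting violation.

Letting $m\to\infty$ in the Lemma shows that a state whose click tests all have models has a positive definite $\chi_\rho$. Such a state is a mixture of coherent states, and conversely these mixtures satisfy (ii) for every $m$. Once displacements and many stations are admitted, the gap between optical nonclassicality and Bell violation noted in Ref.~\cite{arvind} therefore closes, without heralding and at any nonzero efficiency.

These are statements of principle. The proofs produce finite tests but no practical bound on their size, the violations may be small, and dark counts are not included. Different stations measure commuting observables, so nothing here exceeds quantum physics, in agreement with Ref.~\cite{tichy}. The classical description of bunching found there owes its existence to the particular apparatus. For hidden variables to survive every apparatus with $m$ settings, the bosons must be in a state that looks as if a fraction $1-1/m$ of them had already been lost.

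\begin{thebibliography}{99}
\bibitem{kurzynski} P.~Kurzy\'nski, A.~Soeda, J.~Thompson, and D.~Kaszlikowski, Phys. Rev. Lett. \textbf{112}, 020403 (2014).
\bibitem{tichy} M.~C.~Tichy and C.~K.~Andersen, arXiv:1409.7513.
\bibitem{fine} A.~Fine, Phys. Rev. Lett. \textbf{48}, 291 (1982).
\bibitem{berry} D.~W.~Berry and A.~I.~Lvovsky, arXiv:1004.2245 and arXiv:1010.6302. For several modes, $E(\rho)$ is the quantity $E_{\rm u}(\rho,1)$ of the second paper.
\bibitem{yurke} B.~Yurke and D.~Stoler, Phys. Rev. A \textbf{46}, 2229 (1992).
\bibitem{brod} D.~J.~Brod and E.~F.~Galv\~ao, arXiv:2611.19570.
\bibitem{asadian} A.~Asadian and A.~Cabello, arXiv:2102.00746.
\bibitem{hossain} T.~Hossain, arXiv:2612.43940.
\bibitem{blasiak} P.~Blasiak and M.~Markiewicz, arXiv:2404.17339.
\bibitem{asboth} J.~K.~Asb\'oth, J.~Calsamiglia, and H.~Ritsch, Phys. Rev. Lett. \textbf{94}, 173602 (2005).
\bibitem{arvind} Arvind and N.~Mukunda, arXiv:quant-ph/9806085.
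\bibitem{pal} K.~F.~P\'al, T.~V\'ertesi, and N.~Brunner, Phys. Rev. A \textbf{86}, 062111 (2012).
\bibitem{wagner} S.~Wagner, R.~Schmied, M.~Fadel, P.~Treutlein, N.~Sangouard, and J.-D.~Bancal, arXiv:1702.03088.
\bibitem{divianszky} P.~Divi\'anszky, R.~Trencs\'enyi, E.~Bene, and T.~V\'ertesi, arXiv:1605.05846.
\bibitem{terhal} B.~M.~Terhal, A.~C.~Doherty, and D.~Schwab, Phys. Rev. Lett. \textbf{90}, 157903 (2003).
\bibitem{massar} For related models based on detector inefficiency, see S.~Massar and S.~Pironio, Phys. Rev. A \textbf{68}, 062109 (2003).
\bibitem{holevo} A.~S.~Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982), Chap.~V.
\bibitem{banaszek} K.~Banaszek and K.~W\'odkiewicz, Phys. Rev. Lett. \textbf{82}, 2009 (1999).
\bibitem{lee} C.~T.~Lee, Phys. Rev. A \textbf{44}, R2775 (1991).
\bibitem{mcleish} D.~L.~McLeish, Ann. Probab. \textbf{2}, 620 (1974). For a different use of central limits in Bell tests, see M.~Navascu\'es and H.~Wunderlich, Proc. R. Soc. A \textbf{466}, 881 (2010).
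\bibitem{paris} M.~G.~A.~Paris, Phys. Lett. A \textbf{217}, 78 (1996). For the heralding of polynomials in $a$ by displacements and counting, see J.~Fiur\'a\v{s}ek, R.~Garc\'ia-Patr\'on, and N.~J.~Cerf, Phys. Rev. A \textbf{72}, 033822 (2005).
\bibitem{cushen} C.~D.~Cushen and R.~L.~Hudson, J. Appl. Probab. \textbf{8}, 454 (1971); S.~Becker, N.~Datta, L.~Lami, and C.~Rouz\'e, Commun. Math. Phys. \textbf{383}, 223 (2021). We use the fact that pointwise convergence of characteristic functions to that of a state implies convergence in trace norm.
\end{thebibliography}

\end{document}
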